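\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\p{\partial}
\def\G{\Gamma}
\def\s{\sigma}
\def\C{\mathbb C}
\def\cL{\mathcal L}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title[Topological types of Fermi curves]{Two-dimensional Periodic Schr\"odinger Operators with Fermi Curves of Prescribed Topological Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The known conditions under which the Novikov--Veselov construction gives a real nonsingular potential force the quotient of the spectral curve by its holomorphic involution to be a separating real curve. We show that these conditions are not necessary for doubly periodic potentials, and we find all topological types that the quotient can have. Every type with real points occurs, except the nonseparating types of genus one and two. Moreover, if the quotient is at least five ovals short of an $M$-curve, then the numerical invariants of the two antiholomorphic involutions of the Fermi curve obey only the obvious topological restrictions.
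\end{abstract}
\maketitle

\section{Introduction}

Algebraic curves entered the spectral theory of two-dimensional Schr\"odinger operators at a fixed energy with the paper of Dubrovin, Krichever and Novikov \cite{dkn}. Veselov and Novikov \cite{vn} singled out the data that give an operator without magnetic field,
$$H=-\Delta+u,\qquad \Delta=4\p_z\p_{\bar z},\qquad z=x+iy .$$
The curve $\G$ has to carry a holomorphic involution $\s$ with exactly two fixed points $P_\pm$, and the potential is expressed through the Prym theta-function:
\begin{equation}\label{theta}
u=-2\Delta\ln\theta(zU_++\bar zU_-+Z)+{\rm const}.
\end{equation}
It is real when the data are invariant under an antiholomorphic involution $\tau$ that commutes with $\s$ and interchanges $P_\pm$. Krichever \cite{kr} showed that for a periodic potential this structure is intrinsic. The curve is the {\it Fermi curve}, which parameterizes the Bloch solutions of $H\psi=0$, and $\s$ and $\tau$ act on the Floquet multipliers by inversion and by conjugation.

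The difficult question is which real data give a potential without singularities. Sufficient conditions were obtained in \cite{vn,kr,nat1}; see also the surveys \cite{nat2,gn}. Ilina, Krichever and Nekrasov \cite{ikn} showed that the Fermi curve of a positive potential is an $M$-curve. They pointed out that for general real nonsingular periodic potentials the necessity of the known conditions is an open problem.

The goal of the present work is to solve this problem. Let $g$ be the genus of the real curve $\G_0=\G/\s$ and let $n$ be the number of its ovals. The curve $\G_0$ is {\it separating} if the complement of the ovals is disconnected. We call $d=g+1-n$ the {\it defect}. The preimage in $\G$ of an oval is fixed pointwise either by $\tau$ or by $\s\tau$, and it has one or two components. Let $t_1$ and $r_1$ be the numbers of ovals whose preimage is fixed by $\tau$ and has one and two components, respectively. Define $t_2$ and $r_2$ in the same way for $\s\tau$. These invariants go back to Natanzon. By the {\it type} of $\G$ we mean the numbers $g,t_1,r_1,t_2,r_2$ together with the indication whether $\G_0$ is separating. For topological reasons,
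\begin{equation}\label{feasible}
t_1+t_2\ \text{ is odd},\qquad
\begin{cases} d\ge 0\ \text{ and $d$ is even}&\text{if $\G_0$ is separating},\\ d\ge1&\text{otherwise}.\end{cases}
\end{equation}

Each of the known sufficient conditions selects a whole real torus of the Prym variety on which $\theta$ has no zeros. By a theorem of Natanzon \cite{nat1,nat2}, reproved below as Lemma \ref{sign}, such a torus can exist only if $\G_0$ is separating. A periodic potential, however, sees only a closed subtorus of dimension at most two, and this subtorus may avoid the theta divisor when the real torus does not.

We prove that this happens for almost every type. {\it Each type that satisfies \eqref{feasible} and has $d\ge5$ is the type of the Fermi curve of a real-analytic doubly periodic potential} (Theorem \ref{main1}). For the quotient the answer is complete: {\it a topological type of real curves with real points occurs as $\G_0$ if and only if it is separating or $g\ge3$} (Theorem \ref{main2}). Thus the known conditions are not necessary, and a nonseparating quotient first appears when $\G$ has genus six. The period lattice is allowed to depend on the type. For $d\le4$ we do not determine all possible values of $t_1,r_1,t_2,r_2$.

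The examples are obtained in Section 3 by opening self-intersection points of a known Fermi curve. Deformations of this sort are familiar from \cite{kr,ekt,gs}, and the independent smoothing of nodes is modeled on Brusotti's theorem for plane curves. The key point here is that two kinds of real nodes can be opened {\it in either direction} without making the potential complex or singular. Curves with such nodes are constructed in Section 4, and the classification is carried out in Section 5.

\section{Preliminaries}

By a {\it spectral curve} we mean a smooth connected compact curve $\G$ with $\s,\tau,P_\pm$ as above and with local coordinates $k_\pm^{-1}$ at $P_\pm$ such that $k_\pm\circ\s=-k_\pm$ and $k_-\circ\tau=\bar k_+$. Its genus is $2g$. Put $G=\{1,\s,\tau,\s\tau\}$. The simplest example is the curve of the constant potential $u=-4$, the Riemann sphere with
\begin{equation}\label{free}
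\s(k)=-k,\quad \tau(k)=-1/\bar k,\quad k_+=k,\quad k_-=-1/k .
\end{equation}

The restrictions on $d$ in \eqref{feasible} are classical. To see that $t_1+t_2$ is odd, take a nonzero $\s$-odd meromorphic function $f$ with $f\circ\tau=\bar f$. It has the same odd order at $P_+$ and $P_-$. The rest of its divisor is therefore the preimage of a real divisor $F$ of odd degree on $\G_0$. Over an oval $f$ is real or purely imaginary. The preimage of the oval is connected exactly when $f$ changes sign after one circuit, that is, when $F$ has odd degree on this oval. The number of such ovals is odd.

An effective divisor $D$ is called {\it admissible} if $\tau D=D$ and $D+\s D$ is the zero divisor of a differential $d\Omega$ whose only poles are simple poles at $P_\pm$ with residues $\pm1$. Then $\deg D=2g$, and $\omega=i\,d\Omega$ satisfies
\begin{equation}\label{om}
\s^*\omega=\omega,\qquad \tau^*\omega=\bar\omega .
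\end{equation}
Let $\cL(D,z)$ be the space of meromorphic functions on $\G\setminus P_\pm$ whose poles are bounded by $D$ and which have the form
$$e^{k_+z}\sum_{j\ge0}\xi_j^+k_+^{-j},\qquad e^{k_-\bar z}\sum_{j\ge0}\xi_j^-k_-^{-j}$$
near $P_+$ and $P_-$. This is the space of sections of a line bundle $L_z$ of degree $2g$, so it is nonzero. We call an admissible divisor {\it regular} if, for every $z\in\C$, the only element of $\cL(D,z)$ with $\xi_0^+=0$ is zero. The next two lemmas are standard (cf. \cite{vn,ikn}).

\begin{lem}\label{BA}
An admissible divisor is regular if and only if there is a function $\psi(z,\cdot)\in\cL(D,z)$, smooth in $z\in\C$, with $\xi_0^\pm=1$. In this case $u=4\p_{\bar z}\xi_1^+$ is real and real-analytic, and $H\psi=0$.
\end{lem}

\begin{proof}
If $D$ is regular, then $\cL(D,z)$ is spanned by a unique function $\psi$ with $\xi_0^+=1$, which is real-analytic in $z$. The residue theorem for $\psi\,(\psi\circ\s)\,d\Omega$ gives $(\xi_0^-)^2=1$. Since $\psi(0,\cdot)=1$, we get $\xi_0^-=1$. The function $H\psi$ lies in $\cL(D,z)$ and has $\xi_0^+=0$, so it vanishes. By uniqueness $\psi\circ\tau=\bar\psi$, and hence $u$ is real.

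Conversely, suppose that $\psi$ exists, and let $\phi\in\cL(D,z)$ be a nonzero function whose first nonzero coefficient at $P_+$ has index $m\ge1$. Then the only pole of $(\phi\circ\s)\,\p_z^m\psi\,d\Omega$ is a simple pole at $P_+$, which is impossible.
\end{proof}

\begin{lem}\label{sep}
Suppose that the fixed ovals of $\s\tau$ divide $\G$ into two domains $\G^\pm\ni P_\pm$. Then there is a regular divisor for which $-i\,d\Omega$ is positive on $\p\G^+$.
\end{lem}

\begin{proof}
Let $\mathcal G$ be the Green function of $\G^+$ with pole $P_+$, extended to $\G$ by odd reflection, and put $d\Omega=-2\p\mathcal G$. This differential has the required poles and sign. Its zero divisor is $G$-invariant, and $G$ acts freely on it. Choosing a pair $q+\tau q$ in each orbit, we get an admissible divisor $D$.

Let $\phi\in\cL(D,z)$ have $\xi_0^+=0$. Then $\phi\,\overline{\phi\circ\s\tau}\,d\Omega$ is holomorphic in $\G^+$. Hence $\oint_{\p\G^+}|\phi|^2d\Omega=0$ and $\phi=0$.
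\end{proof}

Let $\rho$ be the unique $\s$-odd complex harmonic function on $\G\setminus P_\pm$ such that $\rho-k_+$ is bounded at $P_+$ and $\rho-\bar k_-$ is bounded at $P_-$. Define meromorphic differentials $da,db$ by $d\rho=da+\overline{db}$. By uniqueness,
\begin{equation}\label{sym}
\rho\circ\tau=\rho,\qquad \s^*da=-da,\quad\s^*db=-db,\qquad \tau^*da=\overline{db}.
\end{equation}
The periods of $(da,db)$ have the form $(\alpha,-\bar\alpha)$. Near $P_+$ and near $P_-$ the letters $a,b$ denote the odd primitives. Replacing $k_+$ by $a$ and $k_-$ by $b$ changes neither $\cL(D,z)$ nor $\xi_0^\pm$.

We call $\G$ {\it immersed} if $da$ and $db$ have no common zeros, and {\it periodic} if the periods of $da$ lie in a lattice. In the latter case choose a lattice $\Lambda\subset\C$ such that $\Im(\alpha\ell)\in2\pi\mathbb Z$ for all periods $\alpha$ and all $\ell\in\Lambda$. Then
$$w(p)(\ell)=\exp\big(a(p)\ell+b(p)\bar\ell\,\big)$$
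defines a holomorphic map $w:\G\setminus P_\pm\to{\rm Hom}(\Lambda,\C^*)$. The odd primitives at $P_+$ and at $P_-$ differ by a half-period, so they give the same map. We have $w\circ\s=w^{-1}$, $w\circ\tau=\bar w$ and $|w(\ell)|=e^{\Re(\rho\ell)}$. The lattice $\Lambda$ may be replaced by any sublattice.

\begin{lem}\label{fermi}
Let $\G$ be periodic and let $D$ be regular. Then $u$ is $\Lambda$-periodic, and there are at most countably many pairs $p\ne p'$ with $w(p)=w(p')$. The curve $\G\setminus P_\pm$ is the normalization of the locus of Floquet multipliers of the equation $H\psi=0$.
\end{lem}

\begin{proof}
We have $\cL(D,z+\ell)=w(\ell)\cL(D,z)$. Hence $\psi$ is a Bloch solution with multiplier $w$, and $u$ is periodic.

The map $w$ is proper. A one-dimensional component of the set $\{w(p)=w(p')\}$ therefore projects onto $\G\setminus P_\pm$, and it suffices to consider $p$ close to $P_+$. Then $p'$ is close to $P_+$ or $P_-$, and
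$$a(p)-a(p')=\alpha,\qquad b(p)-b(p')=-\bar\alpha,$$
with $\alpha$ in a fixed lattice. If $p'$ is close to $P_+$, the second equation gives $\alpha=0$, and the first gives $p=p'$. If $p'$ is close to $P_-$, then $db/da$ is small at $p$ and large at $p'$, so for each $\alpha$ the solutions are isolated.

Outside a compact set the locus of multipliers consists of two sheets, possibly joined by handles (\cite{kr,fkt}; see also \cite[Section 2]{ikn}). They correspond to $a\to\infty$ and $b\to\infty$, so both belong to the image of $w$. Any other component would be a compact curve in $(\C^*)^2$.
\end{proof}

In the situation of Lemma \ref{fermi} the type of $\G$ is thus an invariant of the potential. We then say that this type is {\it realized}.

\section{Opening of resonances on a finite-gap background}

Let $\G$ be periodic and immersed. A pair of points $p,p'\in\G\setminus P_\pm$ is called a {\it resonance} if the character $w(p)/w(p')$ has finite order and the function $da/db$ takes different values at $p$ and $p'$. This function is $\s$-invariant, so $p'\ne p,\s p$. We use resonances of five kinds:
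\begin{itemize}
\item[I.] $p'=\tau p$;
\item[II.] $p'=\s\tau p$;
\item[III.] both points are fixed by $\tau$;
\item[IV.] both points are fixed by $\s\tau$;
\item[V.] the images of $p$ and $p'$ under $G$ are eight distinct points.
\end{itemize}

Fix a finite $G$-invariant set of pairwise disjoint resonances of these kinds. After passing to a sublattice of $\Lambda$, we have $w(p)=w(p')$ for each of them. Let $C$ be the nodal curve obtained by identifying the points of each pair.

We embed $C$ in a complex surface. Cover $\G$ by small discs and embed each disc in $\C^2$ by a branch of $(a,b)$. For the discs at $P_+$ and $P_-$ use $(1/a,ab)$ and $(1/b,ab)$ instead. The discs at the two points of a resonance are placed in one chart, where they cross transversally. Glue thin neighborhoods of the discs by the corresponding translations and substitutions. This gives a complex surface $S\supset C$, and $G$ acts on it by $\s(a,b)=(-a,-b)$, $\tau(a,b)=(\bar b,\bar a)$.

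The map $w$ extends to the complement in $S$ of the two discs $1/a=0$ and $1/b=0$. The form $da\wedge db$ has simple poles on these discs and no other zeros or poles. By adjunction, the normal bundle of $C$ is
$$N=K_C(P_++P_-),$$
where $K_C$ is the dualizing sheaf. Its sections are the differentials on $\G$ with at most simple poles at $P_\pm$ and at the resonant points, and with opposite residues at $p$ and $p'$. By duality $H^1(C,N)=0$. The residue at $P_+$ and one residue for each node can be prescribed arbitrarily.

We use the following standard fact. If a compact curve on a smooth complex surface satisfies $H^1(C,N)=0$, then the nearby curves form a complex manifold with tangent space $H^0(C,N)$. If the surface varies in a holomorphic family, they form a manifold that projects submersively to the base of the family (see \cite{dou,kod,ser}).

By the Morse lemma with parameters, near each node a nearby curve is a {\it neck}
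$$XY=\delta,\qquad |X|,|Y|\le\epsilon .$$
We choose the coordinates compatibly with $G$. The stabilizer of a node is generated by $\tau$ for the kinds I and III, and by $\s\tau$ for II and IV. Its generator acts by
\begin{equation}\label{act}
(X,Y)\mapsto(\bar Y,\bar X)\ \text{ for I, II},\qquad (X,Y)\mapsto(\bar X,\bar Y)\ \text{ for III, IV}.
\end{equation}

\begin{lem}\label{def}
Assign to each orbit of nodes a sufficiently small number $\delta\ne0$, real for the kinds {\rm I--IV}. Then there is a $G$-invariant curve $\G_\delta\subset S$ with these neck parameters, which tends to $C$ as the parameters tend to zero. It is a periodic spectral curve with the same lattice $\Lambda$.
\end{lem}

\begin{proof}
The derivative of a neck parameter along a section of $N$ is a nonzero multiple of the residue of this section at the node. The neck parameters therefore define a $G$-equivariant submersion on the manifold of nearby curves. The induced map between the fixed submanifolds of the finite group $G$ is again a submersion. This gives $\G_\delta$.

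The only fixed points of $\s$ on $\G_\delta$ are its intersections $P_\pm$ with the two discs. Put $k_+=a$ and $k_-=b$. The function $\rho$ of $\G_\delta$ is the restriction of $a+\bar b$, and its multiplier map is the restriction of $w$.
\end{proof}

The same argument produces periodic curves.

\begin{lem}\label{dense}
Every immersed spectral curve has arbitrarily small deformations that are periodic.
\end{lem}

\begin{proof}
When there are no nodes, the construction of $S$ does not use periodicity. By \eqref{sym}, the class of $da$ lies in $W\otimes\C$, where $W\subset H^1(\G,\mathbb Q)$ is the subspace on which $\s^*=\tau^*=-1$. Represent a basis of $W$ by smooth closed real forms $\eta_j$ on $S$ that vanish near the two discs and are odd under $\s$ and $\tau$.

The local primitives of $da+\sum\alpha_j\eta_j$ and $db+\sum\beta_j\eta_j$ define a holomorphic family of complex structures on $S$, parameterized by small complex vectors $\alpha,\beta$. The involution $\s$ preserves each structure, and $\tau$ acts on the base by $(\alpha,\beta)\mapsto(-\bar\beta,-\bar\alpha)$. As before, for every small $\alpha$ and $\beta=-\bar\alpha$ there is a $G$-invariant curve close to $\G$. Its differentials $da,db$ are the restrictions of the perturbed forms. Choose $\alpha$ so that the class of $da+\sum\alpha_j\eta_j$ lies in $W\otimes\mathbb Q(i)$.
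\end{proof}

The following theorem is the main result of this section. It imposes no condition on the sign of $\delta$ for the kinds II and III.

\begin{theo}\label{open}
Suppose that $\G$ has a regular divisor. Let $\delta>0$ for the resonances of kind {\rm I}, and let $\delta$ have the sign specified in the proof for those of kind {\rm IV}. If all neck parameters are sufficiently small, then $\G_\delta$ has a regular divisor.
\end{theo}

\begin{proof}
{\it Step 1. General position.} We may assume that the zeros of $d\Omega$ are simple and avoid the resonant points. Indeed, the classes $L$ with $L+\s L\sim K+P_++P_-$ form a translate of the $g$-dimensional Prym variety. Those close to $[D]$ contain a unique effective divisor, and the map $L\mapsto d\Omega$ is finite-to-one. Its target, the affine space of $\s$-invariant differentials with the prescribed poles and residues, also has dimension $g$. A generic element of this space has the required zeros, because the system $|K+P_++P_-|$ on $\G_0$ has no base points.

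The exceptional classes thus form a proper analytic subset, which cannot contain a neighborhood of $[D]$ in the real locus. Regularity survives a small real perturbation of $D$, since it need only be checked for $z$ in a compact fundamental domain of $\Lambda$.

\smallskip
{\it Step 2. The divisor.} The spaces of sections of $K(P_++P_-)$ on the curves near $C$ form a vector bundle. In a neck such a section has the form
$$\big(c+XF_1(X)+YF_2(Y)\big)\frac{dX}X,$$
with $F_1,F_2$ holomorphic. On $C$ the constants $c$ and the residue at $P_+$ are independent linear functionals. Averaging over $G$, we can therefore choose on $\G_\delta$ a differential $\omega_\delta$ that satisfies \eqref{om}, has residues $\pm i$ at $P_\pm$, tends to $\omega$, and has
$$c=i|\delta|^{1/4}\ \text{ for II},\qquad c=|\delta|^{1/4}\ \text{ for III},\qquad c=0\ \text{ for I, IV, V}.$$
These values are compatible with \eqref{om} and \eqref{act}.

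By Step 1, for small $\epsilon$ the limits of $F_1$ and $F_2$ have no zeros in the disc of radius $\epsilon$. By the argument principle, $\omega_\delta$ has two zeros $q,q'$ in each neck. We determine how the stabilizer acts on them.

For the kinds II and III we have $|\delta|\ll|c|^2$. At one zero $X\sim-c/F_1(0)$ and $|Y|\ll|X|$. At the other $Y\sim-c/F_2(0)$ and $|X|\ll|Y|$. By \eqref{act}, the zeros are interchanged for II and fixed for III, whatever the sign of $\delta$.

If $c=0$, the zeros are $X\sim\pm\big(-\delta F_2(0)/F_1(0)\big)^{1/2}$. For the kind I we have $|F_1(0)|=|F_2(0)|$ and $\delta>0$. The involution $X\mapsto\delta/\bar X$ then preserves the argument of $X$, so it fixes each zero. For the kind IV the numbers $F_j(0)$ are real, and we take $\delta$ of the same sign as the limit of $F_1(0)F_2(0)$. Then the zeros are nonreal and are interchanged.

Thus $\tau$ fixes $q$ and $q'$ for I and III, while $q'=\s\tau q$ for II and IV. In all four cases the divisor $q+\s q'$ is $\tau$-invariant. For the kind V use $q+\s q'+\tau q+\s\tau q'$ instead. Let $D_\delta$ be the sum of these divisors, one for each orbit of necks, and of the zeros of $\omega_\delta$ that are close to $D$. Then $D_\delta$ is admissible. It has exactly one point in each neck, and both coordinates of this point tend to zero.

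\smallskip
{\it Step 3. Regularity.} Suppose that, along a sequence of parameters tending to zero, there are nonzero functions $\phi_\delta\in\cL(D_\delta,z_\delta)$ with $\xi_0^+=0$. All the curves have the same lattice $\Lambda$, so we may assume that $z_\delta\to z$.

Remove from $\G_\delta$ the interiors of the necks and fixed small discs around $P_\pm$ and around the points of $D$. Normalize $\phi_\delta$ so that its maximum modulus on the remaining set is $1$. In each disc $\phi_\delta$ becomes holomorphic after multiplication by the appropriate exponential or linear factor, and the maximum principle bounds the product. In a neck containing the point $(X_\delta,Y_\delta)$ of $D_\delta$, the same applies to $(X-X_\delta)\phi_\delta$ and $(Y-Y_\delta)\phi_\delta$. A subsequence therefore converges to a nonzero function $\phi$ on $\G$. Away from the resonant points $\phi$ satisfies the conditions defining $\cL(D,z)$, and it has $\xi_0^+=0$.

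Consider the branch $Y=0$ of a node. The function $X\phi$ is bounded there, and its value at $X=0$ is the limit of
$$\frac1{2\pi i}\oint_{|X|=\epsilon}(X-X_\delta)\,\phi_\delta\,\frac{dX}X .$$
Moving the contour to $|Y|=\epsilon$, we bound this integral by $|\delta|/\epsilon+|X_\delta|$, which tends to zero. So $\phi$ has no pole on this branch. The same holds on the other branch. Hence $\phi\in\cL(D,z)$, contrary to the regularity of $D$.
\end{proof}

We now record the effect on $\G_0$. An orbit of kind V adds two conjugate handles and does not change the ovals. An orbit of any other kind adds one handle, whose real points are read off from \eqref{act}.
\begin{itemize}
\item[I.] A new oval appears, and $r_1$ increases by one. The defect and the property of being separating do not change.
\item[II.] We always take $\delta<0$. The ovals do not change. The handle has no real points and joins two conjugate points, so the new curve is nonseparating.
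\item[III.] Two real arcs are reconnected. The two signs of $\delta$ give the two possible reconnections.
\item[IV.] Two real arcs are reconnected. If $\omega$ has no zeros on the ovals of $\s\tau$, then neither has $\omega_\delta$. In that case the reconnection respects the orientation defined by $\omega$.
\end{itemize}
A nonseparating curve stays nonseparating. If $\G_0$ is separating and the kind II is not used, then the new curve is separating exactly when two conditions hold. Each reconnection must respect the orientation of the ovals as the boundary of one half of $\G_0$, and each handle of kind V must join a half to itself.

Three of the five kinds are plentiful.

\begin{lem}\label{many}
Let $\G$ be periodic and immersed.

{\rm(i)} There are resonances of kind {\rm I} with $p$ arbitrarily close to $P_+$.

{\rm(ii)} The resonances of kind {\rm IV} are dense among the pairs of fixed points of $\s\tau$.

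{\rm(iii)} Arbitrarily close to a resonance of kind {\rm III} there are resonances of kind {\rm V} whose two points lie on prescribed sides of the ovals.
\end{lem}

\begin{proof}
The characters of finite order are dense among the unitary ones.

(i) The character $w(p)/w(\tau p)$ is $\ell\mapsto\exp\big(2i\Im((a-\bar b)\ell)\big)$. Near $P_+$ we have $|db|<|da|$. Hence $a-\bar b$ is a local diffeomorphism, and $da/db$ takes different values at $p$ and $\tau p$.

(ii) On the ovals of $\s\tau$ we have $\rho=0$, so $w$ is unitary and $db=-\overline{da}$. The function $da/db$ is not constant, so it takes different values at $p$ and $p'$ for an open dense set of pairs. On this set $(p,p')\mapsto a(p)-a(p')$ is a local diffeomorphism to $\C$.

(iii) Near the given resonance, $(p,p')\mapsto w(p)/w(p')$ is a local biholomorphism commuting with conjugation. In real local coordinates $X,Y$ at the two points, the preimage of the unitary characters is therefore a surface tangent to the plane $X,Y\in i\mathbb R$. The functions $\Im X$ and $\Im Y$ are coordinates on this surface.
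\end{proof}

\section{Two families of initial curves}

Resonances of kind II come from a symmetry of order three.

\begin{lem}\label{cyc}
For each of the triples
$$(g,n,m)=(2,3,1),\quad(2,1,1),\quad(4,1,2)$$
there is a periodic immersed spectral curve that satisfies the hypothesis of Lemma {\rm\ref{sep}}, has these values of $g$ and $n$, and has $m$ disjoint orbits of resonances of kind {\rm II}.
\end{lem}

\begin{proof}
Fix $0<r<1$ and $\nu=\pm1$. Let $\G$ be the smooth model of
\begin{equation}\label{curve}
\mu^{6m}=\lambda B^{2m\nu},\qquad B=\frac{\lambda-r}{1-r\lambda}.
\end{equation}
The covering $\lambda$ is totally ramified over $0$ and $\infty$; call these points $P_+$ and $P_-$. Over each of $r$ and $1/r$ it has $2m$ points of ramification index three. Put
$$\s(\lambda,\mu)=(\lambda,-\mu),\quad \tau(\lambda,\mu)=(1/\bar\lambda,-1/\bar\mu),\quad k_+=1/\mu,\quad k_-=-\mu .$$
This is a spectral curve, and $g=2m$ by the Riemann--Hurwitz formula. The fixed set of $\s\tau$ is $|\lambda|=1$, and it separates $P_+$ from $P_-$. The right-hand side of \eqref{curve} has winding number $1+2m\nu$ on the unit circle, so $n=\gcd(3m,1+2m\nu)$. The choices $(m,\nu)=(1,1),(1,-1),(2,1)$ give the three triples.

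By uniqueness, the automorphism $\mu\mapsto\zeta\mu$ with $\zeta^{6m}=1$ multiplies $\rho$ by $\zeta^{-1}$, and complex conjugation of $\lambda,\mu$ conjugates $\rho$. Hence $\rho$ vanishes at all points over $r$ and $1/r$. Also, $\lambda\mu\,da/d\lambda$ is a real rational function of $\lambda$. Comparing orders at the ramification points, we get
$$da=\frac{l(\lambda)}{Q(\lambda)\,\mu}\,\frac{d\lambda}\lambda,\qquad
Q=\begin{cases}1-r\lambda,&\nu=1,\\ \lambda-r,&\nu=-1,\end{cases}$$
where $l$ is a real polynomial of degree at most one.

Consider the arc over $[r,1/r]$ on which $\mu>0$. The involution $\s\tau$ reverses it, and $db=-\overline{(\s\tau)^*da}$. Along this arc, therefore,
\begin{equation}\label{zero}
2\int da=\int d\rho=0 .
\end{equation}
It follows that $l$ has a root $\beta\in(r,1/r)$. If $\beta=1$, then the substitution $\lambda\mapsto1/\lambda$ on $[1,1/r]$ turns \eqref{zero} into
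$$\int_r^1\frac{1-\lambda}{Q\mu}\,\big(1-\mu^2B^{-\nu}\big)\frac{d\lambda}\lambda=0 .$$
But $(\mu^2B^{-\nu})^3=\lambda^{1/m}B^{-\nu}$, and $0<B<\lambda<1$ on $(r,1)$. So the integrand has a constant sign, and $\beta\ne1$.

The zeros of $da$ lie over $\beta$ and over exactly one of the points $r,1/r$. The zeros of $db$ lie over the reciprocal points. Hence $\G$ is immersed, and $|da|\ne|db|$ at the $2m$ points over $r$. These points are thus nondegenerate zeros of $\rho$.

All these properties persist under the small deformation given by Lemma \ref{dense}, so we may assume that $\G$ is periodic. At a nondegenerate zero $p$ of $\rho$ the character $w(p)$ is unitary, and so $w(\s\tau p)=w(p)$. The values of $|da/db|$ at $p$ and $\s\tau p$ are reciprocal and different from $1$. Hence $p,\s\tau p$ is a resonance of kind II.
\end{proof}

Resonances of kind III come from separable potentials
$$u=v_1(x)+v_2(y)-E,$$
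where $v_1,v_2$ are real smooth periodic finite-gap potentials (see \cite{dmn}). Let $R_j(\lambda)=\prod(e-\lambda)$, the product being taken over the band edges of $v_j$. Let $\gamma_j$ be the Lyapunov exponent of $v_j$. It has exactly one critical point in each bounded gap. The half-line below the spectrum is also counted as a gap. If $R_1(\lambda)$ and $R_2(E-\lambda)$ have no common root, then
$$\mu_1^2=R_1(\lambda),\qquad \mu_2^2=R_2(E-\lambda)$$
is a spectral curve. Here $\s$ changes the signs of both $\mu_j$, $\tau$ is complex conjugation, $P_\pm$ lie over $\infty$, and $k_\pm^2=-\lambda$.

The product of the two normalized one-dimensional Bloch functions is smooth in $z$ and has $\xi_0^\pm=1$. Its poles are bounded by the sum $D$ of the preimages of the two Dirichlet divisors. This divisor is admissible, with
$$d\Omega={\rm const}\cdot\frac{T_1(\lambda)T_2(E-\lambda)}{\mu_1\mu_2}\,d\lambda,$$
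where the polynomial $T_j$ vanishes at the Dirichlet eigenvalues in the open gaps of $v_j$. By Lemma \ref{BA}, $D$ is regular. The integrals $a+b$ and $i(a-b)$ are the one-dimensional Floquet exponents. Hence the curve is periodic, and it is immersed unless $\gamma_1(\lambda)$ and $\gamma_2(E-\lambda)$ have a common critical point in the gaps. Only finitely many values of $E$ are excluded.

The quotient is a hyperelliptic $M$-curve. Its ovals lie over the intervals on which $\lambda$ and $E-\lambda$ are both in gaps, or both in bands, of the respective operators. The former are counted by $t_1,r_1$ and the latter by $t_2,r_2$. An oval is counted by $t_j$ exactly when the endpoints of its interval are band edges of different operators.

On the intervals of the first sort the multipliers are real. Hence a transversal intersection of two of the plane arcs
\begin{equation}\label{arc}
\lambda\mapsto\big(\gamma_1(\lambda),\gamma_2(E-\lambda)\big)
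\end{equation}
over the interiors of these intervals gives a resonance of kind III.

\begin{lem}\label{hill}
Let $t_1',r_1',t_2',r_2'$ be nonnegative integers with $t_1'+t_2'$ even. There is a periodic immersed spectral curve with a regular divisor such that $d=0$ and
$$(t_1,r_1,t_2,r_2)=(t_1'+3,\,r_1',\,t_2',\,r_2').$$
Three of the ovals counted by $t_1$ are joined in pairs by three disjoint orbits of resonances of kind {\rm III}.
\end{lem}

\begin{proof}
First let all four integers be zero. Take $v_1=v_2$ with spectrum $\Sigma=[e_0,e_1]\cup[e_2,\infty)$, where $e_1-e_0<e_2-e_1$. Such a potential is periodic. Its exponent $\gamma$ decreases on $(-\infty,e_0)$. On $(e_1,e_2)$ it increases up to a point $\lambda_*$ and then decreases. For $2e_1<E<e_0+e_2$ there are three ovals, all counted by $t_1$. They lie over
$$I_1=(E-e_2,e_0),\qquad I_2=(e_1,E-e_1),\qquad I_3=(E-e_0,e_2).$$

For $h$ slightly larger than $e_1-e_0$ the conditions
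\begin{gather*}
\gamma(\lambda)=\gamma(\lambda+h),\qquad \lambda<e_0,\quad e_1<\lambda+h<\lambda_*,\\
\gamma(\eta)=\gamma(\eta+h),\qquad e_1<\eta<\lambda_*<\eta+h<e_2
\end{gather*}
define analytic functions $\lambda(h)$ and $\eta(h)$. Put $E(h)=\lambda+\eta+h$. Then $2e_1<E<e_0+e_2$, and the points $\lambda\in I_1$ and $\lambda+h\in I_2$ have the same image under \eqref{arc}. Put
$$s_1=\frac{\gamma'(\lambda)}{\gamma'(\lambda+h)}<0,\qquad s_2=\frac{\gamma'(\eta)}{\gamma'(\eta+h)}<0 .$$
The intersection is transversal if and only if $s_1s_2\ne1$. On the other hand,
$$E'(h)=\frac1{s_1-1}+\frac1{s_2-1}+1=\frac{s_1s_2-1}{(s_1-1)(s_2-1)} .$$
If $E(h)$ were constant, then after doubling the lattice one curve would have uncountably many pairs with equal multipliers, contrary to Lemma \ref{fermi}. So for an open interval of values of $E$ the arcs over $I_1$ and $I_2$ cross transversally. The crossing point is close to a coordinate axis and off the diagonal. The symmetry $\lambda\mapsto E-\lambda$ gives a crossing of the arcs over $I_3$ and $I_2$ at the mirror image of this point.

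The arc over $I_1$ joins the two coordinate axes, so it meets the diagonal. There it meets its mirror image, the arc over $I_3$. Let $\varphi(\eta)<e_0$ be the analytic function on $(e_1,e_2)$ defined by $\gamma(\varphi(\eta))=\gamma(\eta)$. The intersection corresponds to a solution of $\varphi(\eta)+\eta=E$, and it is transversal unless $\varphi'(\eta)=\pm1$. Since $\varphi'(\lambda_*)=0$, this excludes at most countably many values of $E$. We obtain three transversal crossings at three different points of the plane.

In the general case fix $\lambda_0>e_2$. Near $\lambda_0$ the point $\lambda$ is in a band and $E-\lambda$ is below the spectrum. Choose finitely many points in a short interval $J$ around $\lambda_0$ and label them $1$ or $2$, using each label an even number of times. Take the points labeled $1$ as edges of new gaps of $v_1$. Take the images under $\lambda\mapsto E-\lambda$ of the points labeled $2$ as edges of new bands of $v_2$.

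Group the chosen points into consecutive pairs. Each pair bounds a new oval. The first label decides whether the oval belongs to $\tau$ or to $\s\tau$, and the second decides whether its preimage is connected. The condition on the labels says precisely that the number of connected preimages is even. So we can produce the prescribed ovals.

The Lyapunov exponent is the harmonic function on the complement of the spectrum that vanishes on the spectrum and equals $\Re\sqrt{-\lambda}+o(1)$ at infinity. By the maximum principle, its change is bounded by a constant times the harmonic measure of the short interval $J$ or $E-J$. This tends to zero as $J$ shrinks, so the three transversal crossings persist.

Finally, spectra of periodic potentials are dense among finite-gap spectra with a given number of gaps: it suffices to move the slits of the Marchenko--Ostrovskii comb \cite{mo} to rational positions. A further small change of the band edges and of $E$ makes the curve periodic and immersed.
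\end{proof}

\section{Topological types of real Fermi curves}

\begin{theo}\label{main1}
Every type that satisfies \eqref{feasible} and has $d\ge5$ is realized by a real-valued, real-analytic doubly periodic potential. The same holds for the types satisfying \eqref{feasible} with $t_1\ge1$ and $d=4$, for those with $t_1=0$ and $d=3$, and for the separating ones with $t_1=0$.
\end{theo}

\begin{proof}
In each case we choose an initial curve and disjoint orbits of resonances on it. Theorem \ref{open} and Lemma \ref{fermi} then give the potential.

Let $t_1\ge1$. Take the curve of Lemma \ref{hill} with
$$(t_1',r_1',t_2',r_2')=(t_1-1,\,r_1,\,t_2,\,r_2).$$
Opening two of the three resonances merges the three distinguished ovals into one and gives $d=4$. By the choice of signs the result can be made separating or nonseparating. The third resonance now joins the merged oval to itself. Of its two reconnections, one splits this oval and the other does not. Opening it in the second way gives a nonseparating curve with $d=5$. In both cases the merged oval is counted by $t_1$, because $t_1+t_2$ must be odd.

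By Lemma \ref{many}(iii) we can also open any number of orbits of kind V, each joining a half of $\G_0$ to itself. Each of them raises $d$ by two and changes neither the ovals nor the property of being separating. This gives all types with $t_1\ge1$ and $d\ge4$.

Now let $t_1=0$. For a separating type start from the curve \eqref{free}, which has $d=0$. For a nonseparating type start from the curve $(2,1,1)$ or $(4,1,2)$ of Lemma \ref{cyc} and open its resonances of kind II. This gives $d=3$ or $d=6$, respectively. In all three cases there is a single oval, and we use the divisor of Lemma \ref{sep}. Reconnections of kind IV then respect the boundary orientation. By Lemma \ref{many}(ii) we can perform the following operations on disjoint short arcs of the oval.

A resonance joining the ends of an arc splits off a small oval and does not change $d$. Its preimage has two components if $p'$ is taken close to $p$, and one component if $p'$ is taken close to $\s p$. We split off $r_2$ ovals of the first sort and $t_2-1$ of the second.

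Two resonances whose endpoints alternate along an arc first split the oval and then merge the two parts. They raise $d$ by two and do not change the number of ovals.

The remaining large oval is counted by $t_2$, again by parity. Finally, we open $r_1$ orbits of kind I, which exist by Lemma \ref{many}(i). This gives all separating types with $t_1=0$, and all nonseparating ones with $d=3$ or $d\ge5$.
\end{proof}

For the converse in small genus we need Natanzon's obstruction in the following form. Consider the translate of the Prym variety used in the proof of Theorem \ref{open}. Write it as $V/H^-$, with the origin at the class of an admissible divisor; here $H^-$ is the $\s$-odd part of $H_1(\G,\mathbb Z)$. Its principal polarization is one half of the intersection form. The theta divisor of \eqref{theta} is the set of classes $L$ with $h^0(L-P_+)>0$ (see \cite{mum,vn}). By duality this is the same as $h^0(L-P_-)>0$. The theta divisor is therefore invariant under $\tau$, which acts antilinearly on $V$. The bundles $L_z$ correspond to the vectors $zU_++\bar zU_-$, which lie in the real $g$-dimensional space $V^\tau$.

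\begin{lem}\label{sign}
After multiplication by the exponential of a quadratic polynomial, the theta-function is real on $V^\tau$. If $\G_0$ is nonseparating, it changes sign there.
\end{lem}

\begin{proof}
Let $\vartheta$ be the theta-function with the same divisor in the Appell--Humbert normalization:
\begin{gather*}
\vartheta(v+e)=\chi(e)\,e^{\pi\mathcal H(v,e)+\frac\pi2\mathcal H(e,e)}\,\vartheta(v),\qquad e\in H^-,\\
\chi(e+e')=(-1)^{\Im\mathcal H(e,e')}\chi(e)\chi(e'),\qquad|\chi|=1 .
\end{gather*}
Such a function is determined by its divisor up to a constant factor. We may therefore assume that $\vartheta(\tau v)=\overline{\vartheta(v)}$. Then $\chi(\tau e)=\overline{\chi(e)}$, and both $\vartheta$ and $\mathcal H$ are real on $V^\tau$.

If $\G_0$ is nonseparating, some cycle $c$ on $\G_0$ meets the ovals an odd number of times. Then $c\cdot\tau c$ is odd, because the nonreal intersection points come in pairs. After adding a small loop around $P_+$ if necessary, $c$ lifts to a cycle $\tilde c$ on $\G$. For $e=\tilde c-\s\tilde c$ we get
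$$\pm\Im\mathcal H(e,\tau e)=\tilde c\cdot\tau\tilde c-\tilde c\cdot\s\tau\tilde c\equiv c\cdot\tau c\equiv1\pmod 2 .$$
Hence $\chi(e+\tau e)=-1$, and the shift by the real vector $e+\tau e$ changes the sign of $\vartheta$.
\end{proof}

\begin{theo}\label{main2}
A topological type of real curves of genus $g$ with $n$ ovals occurs as the quotient $\G_0$ of the Fermi curve of a real nonsingular doubly periodic potential \eqref{theta} if and only if $n\ge1$ and either the type is separating or $g\ge3$.
\end{theo}

\begin{proof}
Theorem \ref{main1} gives all separating types, and all nonseparating types with $n\ge1$ and $d\ge3$. For $d=1$ open the resonance of kind II on the curve $(2,3,1)$ of Lemma \ref{cyc}. This gives $(g,n)=(3,3)$. For $d=2$ take the three-oval curve of Lemma \ref{hill} and open one resonance of kind III against the boundary orientation. This gives a nonseparating curve with $(g,n)=(3,2)$. Orbits of kind I then give all larger genera with these two defects.

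We turn to necessity. By \eqref{feasible}, $n\ge1$. Let $g\le2$. The real-linear map $z\mapsto zU_++\bar zU_-$ from $\C$ to $V^\tau$ is either onto or has a kernel.

Suppose that it is onto and that $\G_0$ is nonseparating. By Lemma \ref{sign}, the real-analytic function $\vartheta(zU_++\bar zU_-)$ changes sign, so it vanishes along an arc. By \eqref{theta}, $u$ has a second order pole along this arc, a contradiction.

Suppose that the kernel contains a vector $\ell$ with $|\ell|=1$. This means that there is a meromorphic function $\mu$ on $\G$ whose only poles are $P_\pm$, with principal parts $\ell k_+$ and $\bar\ell k_-$. Normalize it to be $\s$-odd. Then $\mu\circ\tau=\bar\mu$ and $\Re\mu=\Re(\ell\rho)$. Write $z=\ell(x'+iy')$. By uniqueness of the Baker--Akhiezer function, $\psi=e^{\mu x'}f(y')$. Hence $u$ depends only on $y'$, and
$$-f''+uf=\mu^2f .$$

The function $\mu$ has degree two. The involution that exchanges its sheets commutes with $\s$ and interchanges $P_\pm$. The harmonic function $\Re(i\ell\rho)$ has singular parts $\mp\Im\mu$ at $P_\pm$, so it is odd under this involution. It therefore vanishes at the ramification points of $\mu$. Since $|\psi|e^{-\Re(\rho z)}$ is periodic, at such a point $f$ is a nonzero bounded solution (at a pole of $\psi$ we take the leading coefficient). As $u$ is real and periodic, $\mu^2$ is real there.

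Thus $\mu^2$ is a real function of degree two on $\G_0$, and all its $2g+2$ critical values are real. Hence $\G_0$ is an $M$-curve, and in particular it is separating.
\end{proof}

\begin{rem}
By Lemma \ref{sign}, the real torus of each nonseparating example meets the theta divisor. The flows of the Novikov--Veselov hierarchy sweep out this torus. In contrast with the classical cases, they do not all preserve regularity.
\end{rem}

\begin{rem}
The zero level of a nonseparating example need not belong to the spectrum of $H$. For the three-oval curve of Lemma \ref{hill} the number $E$ lies in the gap $(2e_1,e_0+e_2)$ of $\Sigma+\Sigma$, so $\rho$ has no zeros. This persists after the resonances are opened. The resulting operators have no unitary Floquet multipliers at the zero level, which therefore lies in a spectral gap.
\end{rem}

\medskip
\noindent{\bf Example.} A counterexample of genus six starts from the curve of genus four
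$$\mu^6=\lambda\left(\frac{\lambda-r}{1-r\lambda}\right)^2,\qquad0<r<1 .$$
Lemma \ref{dense} is not needed here. The group of periods of $da$ has rank at most $\dim W=2$ and is invariant under multiplication by $e^{\pi i/3}$, so the curve is periodic with a hexagonal lattice. Its quotient is an $M$-curve of genus two.

The points over $r$ and $1/r$ form two resonances of kind II, interchanged by $\s$. They are isolated nodes of the locus of unitary multipliers, the singularity produced by a Dirac cone. Opening them with $\delta>0$ creates a fourth oval, and the quotient remains an $M$-curve. Opening them with $\delta<0$ gives a quotient of genus three with three ovals, which cannot be separating. By Theorem \ref{open}, both curves are Fermi curves of real nonsingular periodic potentials.

\end{document}
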